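# Localizing a bicategory with one-sided inverses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pronk and Warren proved that, in a bicategory with a system of fibrant objects, fibrant replacement is the universal way to invert the weak equivalences. We give a complete proof that uses no adjoint equivalences, mates or triangle identities. It rests on one observation: if every member of a class of 1-cells has a left inverse in that class, then all its members are equivalences. We also give a short proof of their principal application, the fibration structure on prestacks, over an arbitrary small site.

## 1. Introduction

Write $[\mathcal C,\mathcal D]$ for the bicategory of pseudofunctors, pseudonatural transformations (below, just *transformations*) and modifications. As in [PW], we use the axiom of choice.

Let $W$ be a class of 1-cells in a bicategory $\mathcal C$. An object $X$ is *fibrant* if, for all $w:A\to B$ in $W$ and $h:A\to X$, there is $l:B\to X$ with $lw\cong h$. A *system of fibrant objects* consists of $W$, a pseudofunctor $Q:\mathcal C\to\mathcal C$ and a transformation $\eta:1\to Q$ such that:

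- $W$ contains the identities;
- (3-for-2) if $f\cong hg$ and two of $f,g,h$ lie in $W$, so does the third;
- every $\eta_A$ lies in $W$, and every $QA$ is fibrant.

Let $J:\mathrm{Ho}\,\mathcal C\to\mathcal C$ be the inclusion of the full sub-bicategory of fibrant objects, and write $Q=JI$. Let $[\mathcal C,\mathcal D]_W$ be the full sub-bicategory of pseudofunctors sending $W$ to equivalences. A star denotes precomposition. The main theorem of [PW] is the following.

**Theorem A** ([PW, Theorem 2.2]). *The pseudofunctor $I$ sends $W$ to equivalences, and for every bicategory $\mathcal D$,*
$$I^*:[\mathrm{Ho}\,\mathcal C,\mathcal D]\longrightarrow[\mathcal C,\mathcal D]_W$$
*is an equivalence of bicategories. More precisely, there are pseudonatural equivalences $1\simeq J^*I^*$ and $1\simeq I^*J^*$.*

### Previous proofs

The simplest earlier proof I know is that of Pronk and Warren. Its outline is that of the classical argument for reflective subcategories [GZ, I.1.3]. Its main ingredient is that a transformation whose components are equivalences is an equivalence. Both [PW, Lemma 1.2] and Johnson and Yau [JY1, §2] prove this by promoting each component to an adjoint equivalence and taking mates. Descotte, Dubuc and Szyld [DDS1, DDS2] prove localization theorems under other hypotheses, by a longer construction that adjoins homotopies as new 2-cells.

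### What is new

I keep two ideas from [PW]: the choice of $J^*$ as inverse, and the argument with two retractions showing that a weak equivalence between fibrant objects is an equivalence. There are two simplifications.

1. **The two-retraction argument also applies to transformations.** It therefore suffices to construct a *left* inverse. Its cells are forced by one equation, and all its axioms follow from one cancellation.
2. **Both equivalences in Theorem A come from one lemma.** The transformation in that lemma involves no choices, and its axioms are restatements of definitions.

The table compares what must be verified.

| Step | Required in [PW] | Required here |
|---|---|---|
| Inverting components | Promotion to adjoint equivalences | Any left inverses |
| Inverting a transformation | Three axioms for the mates and two modification conditions, using triangle identities | One cancellation |
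| $1\simeq J^*I^*$ | $[-,\mathcal D]$ preserves equivalences between pseudofunctors | Lemma 3 |
| $1\simeq I^*J^*$ | Chosen adjoint inverses of $F\eta$ form an equivalence pseudonatural in $F$ | Lemma 3 again |

The verifications in the middle column are quoted or left to the reader in [PW]. Those in the right column are written out below. The proof produces the inverse of $I^*$ directly, without the Whitehead theorem for bicategories.

Section 2 fixes notation, and Section 3 is the whole proof of Theorem A. Section 4 treats the application to prestacks and is not needed for Theorem A.

## 2. Notation

We omit associators and unitors, as the coherence theorem permits [MP]. Juxtaposition denotes horizontal composition, and a dot denotes vertical composition. We use the standard definitions of precomposition and whiskering [JY2].

A transformation $\theta:F\to G$ consists of 1-cells $\theta_A:FA\to GA$ and invertible 2-cells $\theta_f:Gf\,\theta_A\Rightarrow\theta_B\,Ff$ for $f:A\to B$, subject to naturality, unit and composition axioms. Composites, and modifications $m:\theta\Rightarrow\theta'$, are defined by
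$$(\zeta\theta)_f=(\zeta_B\,\theta_f)\cdot(\zeta_f\,\theta_A),\tag{1}$$
$$\theta'_f\cdot(Gf\,m_A)=(m_B\,Ff)\cdot\theta_f.\tag{2}$$
Both formulas make sense for data not yet known to satisfy the axioms.

We write the three axioms as one equation. A *path* $s:A\to B$ is a string of zero, one or two composable 1-cells. Let $Fs$ be the composite of their images, and let $\theta_s$ be the pasted cell:
$$\theta_{()}=1,\qquad \theta_{(f)}=\theta_f,\qquad \theta_{(g,f)}=(\theta_g\,Ff)\cdot(Gg\,\theta_f).$$
By pasting, (1) and (2) extend from 1-cells to paths. A 2-cell $c:s\Rightarrow t$ means a 2-cell between the composites of the two paths. Applying $F$ and inserting its unit and composition constraints gives $Fc:Fs\Rightarrow Ft$. The axioms for $\theta$ then say
$$\theta_t\cdot(Gc\,\theta_A)=(\theta_B\,Fc)\cdot\theta_s\qquad\text{for all }c:s\Rightarrow t.\tag{3}$$
Indeed, for paths of length one this is naturality. For the identity cell from a path of length zero or two to its composite, it is the unit or composition axiom. Every $c$ is a vertical composite of cells of the first kind, cells of the second kind and inverses of the latter.

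## 3. Proof of Theorem A

**Lemma 1.** *Let $S$ be a class of 1-cells in a bicategory. Suppose that for every $f\in S$ there is $g\in S$ with $gf\cong1$. Then every member of $S$ is an equivalence.*

*Proof.* Choose also $h$ with $hg\cong 1$. Then $f\cong hgf\cong h$, so $fg\cong1$. ∎

**Lemma 2.** *A transformation $\xi:F\to G$ whose components are equivalences is an equivalence.*

*Proof.* By Lemma 1, it suffices to find a left inverse $\zeta$ whose components are equivalences. Choose equivalences $\zeta_A$ and any invertible 2-cells $\epsilon_A:\zeta_A\xi_A\Rightarrow1$.

Precomposition with the equivalence $\xi_A$ is fully faithful. So, for paths $s,t:A\to B$, the formula
$$T(u)=(\zeta_B\,\xi_t)\cdot(u\,\xi_A)$$
is a bijection from 2-cells $Fs\,\zeta_A\Rightarrow\zeta_B\,Gt$ to 2-cells $Fs\,\zeta_A\xi_A\Rightarrow\zeta_B\xi_B\,Ft$, and it reflects invertibility. Define $\zeta_f$ by
$$T(\zeta_f)=(\epsilon_B^{-1}Ff)\cdot(Ff\,\epsilon_A).$$
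By (1), this says exactly that $\epsilon:\zeta\xi\Rightarrow1_F$ satisfies (2).

It remains to check (3) for $\zeta$. Apply $T$ to its two sides, using (3) for $\xi$ in the second line:
$$
\begin{aligned}
T\big(\zeta_t\cdot(Fc\,\zeta_A)\big)&=(\zeta\xi)_t\cdot(Fc\,\zeta_A\xi_A),\\
T\big((\zeta_B\,Gc)\cdot\zeta_s\big)&=(\zeta_B\xi_B\,Fc)\cdot(\zeta\xi)_s .
\end{aligned}
$$
By (2) for $\epsilon$ and interchange, both equal $(\epsilon_B^{-1}Ft)\cdot Fc\cdot(Fs\,\epsilon_A)$. Now cancel $T$. ∎

**Lemma 3.** *Let $P:\mathcal A\to\mathcal A$ be a pseudofunctor and $e:1\to P$ a transformation. Let $\mathcal B\subseteq[\mathcal A,\mathcal D]$ be a full sub-bicategory, closed under $P^*$, whose objects send every $e_A$ to an equivalence. Then $1\simeq P^*$ in $[\mathcal B,\mathcal B]$.*

*Proof.* Define $E:1\to P^*$ as follows. Its component at $F$ is $Fe:F\to FP$. Its cell at $\theta:F\to G$ is
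$$E_\theta:(\theta P)(Fe)\Rightarrow(Ge)\,\theta,\qquad (E_\theta)_A=\theta_{e_A}^{-1}.$$
Each required equation is one we already have.

- The modification condition (2) for $E_\theta^{-1}$ at $f:A\to B$ is equation (3) for $\theta$ and the cell $e_f:(Pf,e_A)\Rightarrow(e_B,f)$.
- Naturality of $E_\theta$ with respect to a modification $m$, evaluated at $A$, is (2) for $m$ with $f=e_A$.
- The composition axiom for $E$, evaluated at $A$, is the inverse of (1) with $f=e_A$. The unit axiom holds because identity transformations have identity cells.

By Lemma 2, each $Fe$ is an equivalence. By Lemma 2 again, so is $E$. ∎

**Proof of Theorem A.** Let $w:A\to B$ be a member of $W$ between fibrant objects. Since $A$ is fibrant, $w$ has a left inverse, which lies in $W$ by 3-for-2. By Lemma 1, all such $w$ are equivalences.

This applies to $\eta_A$ when $A$ is fibrant. It also applies to $Qw$ for any $w\in W$, by 3-for-2 and $Qw\,\eta_A\cong\eta_B\,w$. Hence $I$ sends $W$ to equivalences, and $I^*$ takes values in $[\mathcal C,\mathcal D]_W$.

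Lemma 3 for $\eta:1\to JI$, with $\mathcal B=[\mathcal C,\mathcal D]_W$, gives $1\simeq I^*J^*$. Lemma 3 for the restriction $\eta:1_{\mathrm{Ho}\,\mathcal C}\to IJ$, with $\mathcal B=[\mathrm{Ho}\,\mathcal C,\mathcal D]$, gives $1\simeq J^*I^*$. ∎

## 4. The application to prestacks

### 4.1. Definitions and statement

Let $\mathcal S$ be a small site and $\mathcal K=[\mathcal S^{\mathrm{op}},\mathbf{Cat}]$. Regard objects $U$ of $\mathcal S$, and covering sieves $i:R\to U$, as discrete-valued presheaves. We use the bicategorical Yoneda lemma [St1]: the functor
$$X(U)\to\mathcal K(U,X),\qquad a\mapsto\hat a,\qquad \hat a(u)=u^*a,$$
is an equivalence, pseudonatural in $U$ and $X$.

The notation $X\times_ZY$ always means the isocomma object, consisting of triples $(x,y,\psi)$ with $\psi$ an isomorphism from the image of $x$ to that of $y$. In $\mathcal K$ it is formed objectwise and preserved by each $\mathcal K(A,-)$.

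For $w:X\to Y$ and $p:E\to B$, consider
$$\mathcal K(Y,E)\longrightarrow\mathcal K(X,E)\times_{\mathcal K(X,B)}\mathcal K(Y,B),\qquad l\mapsto(lw,pl,1).$$
Write $w\perp p$ if this functor is an equivalence, and $w\pitchfork p$ if it is essentially surjective. The latter is the lifting property of [PW].

Following Giraud [G], we regard descent data for $X$ over $R$ as maps $R\to X$. This identification is also used in [PW, proof of Theorem 4.5]. The definitions then read as follows.

- $X$ is a *prestack*, respectively a *stack*, if $\mathcal K(i,X)$ is fully faithful, respectively an equivalence, for every covering sieve $i$. The first condition says that the Hom presheaves of $X$ are sheaves.
- $p$ is a *local fibration* if $i\perp p$ for every covering sieve $i$.
- $w:X\to Y$ is a *local weak equivalence* if it is objectwise fully faithful and every object of every $Y(U)$ lies in its essential image after restriction to some cover.

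Let $W$ be the class of local weak equivalences in $\mathcal K$. It contains all covering sieves.

**Theorem B.** *On the 2-category of prestacks over any small site, the local weak equivalences and local fibrations form a fibration structure. That is:*

1. *The local weak equivalences contain the identities and satisfy 3-for-2.*
2. *Every map $f$ factors as $q_fj_f$, with $j_f\in W$ and $q_f$ a local fibration. The assignment $f\mapsto q_f$ extends to a pseudofunctor on the arrow 2-category, and the $j_f$ to a transformation from the identity to it. Both are the identity on codomains.*
3. *A map $p$ is a local fibration if and only if $w\pitchfork p$ for every local weak equivalence $w$ of prestacks.*

This is [PW, Theorem 4.1], without its assumptions that the site has finite limits and is precanonical. The proof there uses separate calculations with descent data for the three parts. Stanculescu [Sta] constructs a related generalized model structure, taking Giraud's stackification as input.

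The proof below assumes no stackification theorem and checks no cocycle condition. It uses the plus construction (for stacks, see [St2]) and the factorization of Cassidy, Hébert and Kelly [CHK]. Treating the plus construction as a well-pointed endofunctor follows ideas of Kelly [K]; compare Anel and Leena Subramaniam [ALS].

### 4.2. The plus construction

Put
$$LX(U)=\operatorname*{colim}_{R\text{ covering }U}\mathcal K(R,X),$$
a strict directed colimit of categories. Write $[x]$ for the class of $x:R\to X$. Pulling back sieves makes $LX$ a strict presheaf of categories. Postcomposition makes $L:\mathcal K\to\mathcal K$ a 2-functor. By Yoneda, $a\mapsto[\hat a]$ defines a transformation $\eta:1\to L$.

For $x:R\to X$ we have
$$\widehat{[x]}\,i\;=\;Lx\,\eta_R\;\overset{\eta_x}{\Longrightarrow}\;\eta_X\,x.\tag{4}$$
The equality holds because both sides are strictly natural and send $u\in R$ to $[x\hat u]$. The same formula holds for 2-cells, so the isomorphism (4) is natural in $x$. It is compatible with shrinking $R$, by the composition axiom for $\eta$ and the discreteness of $LR$.

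**Lemma 4.** *Let $A$ be a prestack and $w:X\to Y$ any member of $W$. Then:*

- (a) *$\eta_A\in W$;*
- (b) *$Lw$ is an equivalence;*
- (c) *$\eta_{LA}$ is an equivalence;*
- (d) *$\mathcal K(w,LA)$ is an equivalence. In particular, $LA$ is a stack.*

*Proof.* (a) At each $U$, the functor $\eta_A$ is a directed colimit of fully faithful functors, so it is fully faithful. By (4), $u^*[x]\cong\eta_A(x(u))$ for all $u\in R$.

(b) By Lemma 2, $X$ is equivalent to its objectwise essential image in $Y$. So assume that $w$ is the inclusion of this image. Then $Lw$ is fully faithful. Given $y:R\to Y$, the arrows $u\in R$ with $y(u)$ in $X$ form a sieve $R'$. Its pullback along each arrow of $R$ covers, since $w\in W$. By transitivity, $R'$ covers. Thus $[y]=[y|_{R'}]$ comes from $LX$, and Lemma 2 applies to $Lw$.

(c) Taking classes in (4) gives a natural isomorphism
$$\eta_{LA}[x]=\big[\widehat{[x]}\,i\big]\cong[\eta_A\,x]=(L\eta_A)[x].$$
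By (a) and (b), $L\eta_A$ is an equivalence. Hence $\eta_{LA}$ is one at each $U$, and Lemma 2 applies.

(d) Put $Z=LA$. The following diagram commutes up to isomorphism:
$$
\begin{array}{ccccc}
\mathcal K(Y,Z)&\xrightarrow{\;L\;}&\mathcal K(LY,LZ)&\xrightarrow{\;\eta_Y^*\;}&\mathcal K(Y,LZ)\\[2pt]
\downarrow{\scriptstyle w^*}&&\downarrow{\scriptstyle (Lw)^*}&&\downarrow{\scriptstyle w^*}\\[2pt]
\mathcal K(X,Z)&\xrightarrow{\;L\;}&\mathcal K(LX,LZ)&\xrightarrow{\;\eta_X^*\;}&\mathcal K(X,LZ).
\end{array}
$$
Each row composite is isomorphic to postcomposition with $\eta_Z$, so is an equivalence by (c). Thus, in the category of categories and isomorphism classes of functors, the left vertical arrow is a retract of the middle one. The middle one is invertible by (b), and a retract of an isomorphism is an isomorphism. ∎

### 4.3. Proof of Theorem B

The class $W$ contains the identities and is stable under isomorphism and composition with equivalences. The definition also gives
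$$\text{if } h \text{ is fully faithful and } hg\in W, \text{ then } g\in W.\tag{5}$$
Throughout, $f:A\to B$ is a map of prestacks.

**3-for-2.** If $Lf$ is an equivalence, then $\eta_Bf\cong Lf\,\eta_A$ lies in $W$, so $f\in W$ by (5). With Lemma 4(b), this shows that $f\in W$ exactly when $Lf$ is an equivalence. Part 1 follows.

**Factorization.** Let $M_f=LA\times_{LB}B$ be the isocomma object of $Lf$ and $\eta_B$. Let $q_f:M_f\to B$ be the projection, and put
$$j_f=(\eta_A,f,\eta_f):A\to M_f.$$
Then $q_fj_f=f$. The other projection $M_f\to LA$ is fully faithful because $\eta_B$ is. Hence $M_f$ is a prestack, and $j_f\in W$ by (5).

For any $w:X\to Y$ in $W$, consider
$$\mathcal K(Y,M_f)\to\mathcal K(X,M_f)\times_{\mathcal K(X,B)}\mathcal K(Y,B)\xrightarrow{\;\simeq\;}\mathcal K(X,LA)\times_{\mathcal K(X,LB)}\mathcal K(Y,B),$$
where the second functor pastes two isocomma squares. The composite is $(x,b,\psi)\mapsto(xw,b,\psi w)$. It is an equivalence by Lemma 4(d) for $A$ and $B$. Therefore
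$$w\perp q_f\quad\text{for all }w\in W.\tag{6}$$
In particular, $q_f$ is a local fibration.

**Functoriality.** A 1-cell from $f$ to $f':A'\to B'$ in the arrow 2-category is a square $\sigma=(h,k,\gamma)$ with $\gamma:f'h\cong kf$. A 2-cell is a pair $(\alpha,\beta)$ with $\gamma'\cdot(f'\alpha)=(\beta f)\cdot\gamma$. Define
$$M_\sigma(x,b,\psi)=\big(Lh\,x,\;kb,\;(\eta_k\,b)\cdot(Lk\,\psi)\cdot(L\gamma\,x)\big),$$
and send $(\alpha,\beta)$ to $(L\alpha\,x,\beta b)$. This pair respects the third components, by the equation for $(\alpha,\beta)$ and naturality of $\eta_k$ in $k$. Identities and composites are preserved, by the unit and composition axioms for $\eta$. Since $q_{f'}M_\sigma=kq_f$, we obtain a 2-functor $f\mapsto q_f$ that is the identity on codomains.

The transformation has components $(j_f,1_B,1):f\to q_f$. Its cell at $\sigma$ is the identity on codomains and
$$(\eta_h,\gamma^{-1}):M_\sigma j_f\Rightarrow j_{f'}h$$
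on domains. This pair respects the third components by (3), applied to $\eta$ and $\gamma:(f',h)\Rightarrow(k,f)$. The transformation axioms can be checked after the two projections of $M_{f'}$. In $LA'$ they are the axioms for $\eta$. In $B'$ they are the definitions of 2-cells, identities and composites of squares. This proves part 2.

**Lifting.** Let $p:E\to B$ be a map of prestacks. We show that each condition in part 3 holds exactly when $j_p$ is an equivalence. If $j_p$ is an equivalence, both conditions follow from (6).

Suppose that $p$ is a local fibration. For a small enough cover $R$, a given object of $M_p(U)$ has the form $([x],b,[\psi])$, with $x:R\to E$ and $\psi:px\cong\hat b\,i$. By $i\perp p$ and Yoneda, the square $(x,\hat b,\psi)$ is isomorphic to the square induced by some $a\in E(U)$. Taking classes gives $([x],b,[\psi])\cong j_p(a)$. So $j_p$ is objectwise essentially surjective as well as fully faithful. By Lemma 2, it is an equivalence.

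Suppose instead that $p$ has the lifting property. Lifting in the square $(1_E,q_p,1):j_p\to p$ gives $r:M_p\to E$ with $rj_p\cong1$. Then $r$ is objectwise essentially surjective, and it is fully faithful by part 1. By Lemma 2, $r$ is an equivalence, and hence so is $j_p$. This proves part 3. ∎

Part 3 applied to $X\to1$ shows that the fibrant prestacks are exactly the stacks. By part 1 and Lemma 4, $(W,L,\eta)$ restricts to a system of fibrant objects on prestacks. Theorem A therefore gives the following.

**Corollary.** *Over any small site, $L:\mathbf{PreSt}\to\mathbf{St}$ is the bicategorical localization at the local weak equivalences.*
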